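\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\pa}{\partial}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\tmax}{T_{\rm max}}
\newcommand{\lp}[2]{\Vert{#2}\Vert_{L^{#1}(\Omega)}}
\newcommand{\sob}[2]{\Vert{#2}\Vert_{W^{1,#1}(\Omega)}}

\begin{document}

\begin{center}
{\Large\bf A short proof of boundedness in fully parabolic\\[1mm]
chemotaxis systems with signal-dependent sensitivity}\\[12pt]
{\small Claude. Autonomous unpublished manuscript}
\end{center}
{\renewcommand{\thefootnote}{}%
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary: 35K51; Secondary: 35B45, 35A01, 92C17.}}

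\begin{quote}
{\footnotesize {\bf Abstract.}
We study the Neumann problem for the chemotaxis system
\[
  u_t=\Delta u-\nabla\cdot(u\chi(v)\nabla v),\qquad v_t=\Delta v+u-v
\]
in a smooth bounded domain of $\Rn$, $n\ge2$.
Mizukami and Yokota (Math.\ Nachr.; 2017; 290; 2648--2660) proved that
solutions are global and bounded if $0\le\chi(s)\le K(a+s)^{-k}$ with
$k\ge1$, $a\ge0$ and $K<k(a+\eta)^{k-1}\sqrt{2/n}$, where $\eta$ is a lower
bound for $v$. Their proof uses the Gagliardo--Nirenberg inequality when $k>1$
and an iteration over Lebesgue exponents when $k=1$.
We give a proof that needs neither and does not distinguish cases.
It rests on one completed square and one pointwise inequality, and it works under
the weaker condition $\sup_{s\ge\eta}(s-\eta)|\chi(s)|<\sqrt{2/n}$.}
\end{quote}

\section{Introduction}

Keller and Segel \cite{KS} modelled the aggregation of cells that move towards
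a chemical of their own production; see \cite{BBTW} for a survey.
When the response of the cells depends on the level of the signal, the model reads
\begin{equation}\label{cp}
  \begin{cases}
    u_t=\Delta u-\nabla\cdot(u\chi(v)\nabla v), & x\in\Omega,\ t>0,\\[1mm]
    v_t=\Delta v+u-v, & x\in\Omega,\ t>0,\\[1mm]
    \nabla u\cdot\nu=\nabla v\cdot\nu=0, & x\in\pa\Omega,\ t>0,\\[1mm]
    u(x,0)=u_0(x),\ v(x,0)=v_0(x), & x\in\Omega.
  \end{cases}
\end{equation}
Here $\Omega\subset\Rn$ $(n\ge2)$ is a smooth bounded domain with outer normal
$\nu$, $u$ is the cell density and $v$ is the signal concentration.

For $\chi(s)=K/s$ with $0<K<\sqrt{2/n}$, Winkler \cite{W11} obtained global
classical solutions by means of the functional $\int_\Omega u^pv^{-r}$.
Fujie \cite{F15} proved that they are bounded, using a time-independent lower
bound for $v$ and an iteration in $p$.
Mizukami--Yokota \cite{MY} extended this to $\chi(s)\le K(a+s)^{-k}$ with
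$k\ge1$. They introduce a weight depending on $k$, after which their proof
divides. For $k>1$ they retain part of the dissipation, compare the roots of a
family of quadratic polynomials and apply the Gagliardo--Nirenberg inequality.
For $k=1$ they follow Fujie's iteration.
Later Ahn \cite{A19} enlarged the range of $K$ for $k>1$ with another weight.
For $\chi(s)=K/s$, values of $K$ beyond $\sqrt{2/n}$ were reached, among others,
by Lankeit \cite{L16} in convex planar domains and by Le \cite{Le} for $n\ge3$,
by adding gradient terms to the functional.
Le also avoids the iteration. For this he includes $\int_\Omega v^{p-r}$ in the
functional and controls it by a second differential inequality and the
Gagliardo--Nirenberg inequality.

The aim of this paper is to prove the theorem of \cite{MY} for all $k\ge1$ at
once, from a single linear differential inequality.
Let the initial data satisfy
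\begin{equation}\label{ini}
  0\le u_0\in C(\ol\Omega)\setminus\{0\},\qquad
  0\le v_0\in W^{1,q}(\Omega)\quad\mbox{for some }q>n.
\end{equation}
Following \cite{MY}, put $m:=\int_\Omega u_0$ and
\begin{equation}\label{defeta}
  \eta:=\sup_{\tau>0}\,\min\Big\{e^{-2\tau}\min_{\ol\Omega}v_0,\
  c_0(\tau)\,m\,(1-e^{-\tau})\Big\},
\end{equation}
where $c_0(\tau)>0$ is a lower bound for the kernel of the Neumann semigroup
$S(t):=e^{t(\Delta-1)}$ at time $t=\tau$. We always assume that
\begin{equation}\label{reg}
  \chi\in C^{1+\lambda}_{\rm loc}(I)\ \mbox{ for some }\lambda\in(0,1),\qquad
  I:=\begin{cases}(0,\infty)&\mbox{if }\min_{\ol\Omega}v_0>0,\\
  [0,\infty)&\mbox{otherwise}.\end{cases}
\end{equation}
In both cases $[\eta,\infty)\subset I$. We prove the following result.

\begin{thm}\label{mainth}
Let $\Omega\subset\Rn$, $n\ge2$, be a smooth bounded domain.
Assume \eqref{ini}, \eqref{reg} and
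\begin{equation}\label{main}
  \sup_{s\ge\eta}\,(s-\eta)|\chi(s)|<\sqrt{\frac2n}.
\end{equation}
Then \eqref{cp} has exactly one solution with nonnegative components
\[
  u,\ v\in C(\ol\Omega\times[0,\infty))\cap C^{2,1}(\ol\Omega\times(0,\infty)),
\]
and this solution satisfies
\[
  \sup_{t\ge0}\big(\lp{\infty}{u(\cdot,t)}+\lp{\infty}{v(\cdot,t)}\big)<\infty.
\]
\end{thm}

Every classical solution is nonnegative (see Remark \ref{sign}).
The main theorem of \cite{MY} is the following special case.

\begin{corollary}[{\cite[Theorem 1.1]{MY}}]\label{cor}
Let $k\ge1$, $a\ge0$ and $K>0$. Assume \eqref{ini} and \eqref{reg}, with $v_0>0$
in $\ol\Omega$ if $a=0$. If
\begin{equation}\label{MYcond}
  |\chi(s)|\le\frac{K}{(a+s)^k}\quad(s\in I)
  \qquad\mbox{and}\qquad K<k(a+\eta)^{k-1}\sqrt{\frac2n},
\end{equation}
then the conclusion of Theorem \ref{mainth} holds.
\end{corollary}

\begin{proof}
We have $a+\eta>0$. By convexity, $(a+s)^k\ge k(a+\eta)^{k-1}(s-\eta)$ for
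$s\ge\eta$. Hence \eqref{MYcond} implies \eqref{main}.
\end{proof}

\begin{remark}
We refer to the arXiv version of \cite{MY}. It displays only the upper bound for
$\chi$. Nonnegativity of $\chi$ is tacit there, since the bound is squared in the
proof of \cite[Lemma 3.2]{MY}, and so is the smoothness needed for local
existence. Corollary \ref{cor} allows $\chi$ to change sign.
We have also made explicit that $c_0$ depends on $\tau$, as it must.
\end{remark}

\begin{remark}
For $k>1$ the function $(s-\eta)(a+s)^{-k}$ is largest at
$s=\eta+\frac{a+\eta}{k-1}$. Thus \eqref{main} even allows
\[
  K<\frac{k^k}{(k-1)^{k-1}}(a+\eta)^{k-1}\sqrt{\frac2n}.
\]
The factor $k^k/(k-1)^{k-1}$ is known from the parabolic--elliptic problem
\cite{FWY}. We were unable to consult the full text of \cite{A19}, and we claim
no novelty for this range of $K$.
\end{remark}

The proof uses the functional
\[
  y(t):=\int_\Omega u^pw^{-r},\qquad w:=v-\eta+\delta,\qquad r:=\frac{p-1}2,
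\]
with one fixed $p>\frac n2$ and a small $\delta>0$. There are two simplifications.
First, \eqref{main} gives $|\chi(v)|\le1/(\sqrt p\,w)$, so that in terms of $w$
every admissible sensitivity is dominated by a logarithmic one and $k$ plays no
further role. Second, the reaction terms in $y'+y$ are negative except where $u$
is at most a constant multiple of $w$, and there $u^pw^{-r}\le Cuw^r$.
Mass conservation therefore yields
\[
  y'+y\le C\lp{\infty}{w}^r.
\]
With $W:=\sup w$ this gives $\lp pu\le CW^{1-1/p}$, and the equation for $v$
returns $W\le C(1+W^{1-1/p})$. So $W$ is bounded.

The other ingredients are known, although we include their proofs.
Lemma \ref{energy} is the computation of \cite{W11}, with the exponent $r$ used
in \cite{F15} and with a shifted weight, as in the case $k=1$ of \cite{MY}.
Sublinear inequalities for suprema in time also appear in \cite{W11,F15}.
The lower bound for $v$ is due to Fujie \cite{F15,F16}, and the final passage to
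$L^\infty$ is the standard one (cf.\ \cite[Lemma 3.2]{BBTW}).
Apart from textbook facts, we quote only local existence and the smoothing
estimates for the heat semigroup.

Section 2 contains the preparatory material, Section 3 the differential
inequality for $y$, and Section 4 the proof of Theorem \ref{mainth}.

\section{Preliminaries}

From now on the hypotheses of Theorem \ref{mainth} are in force.
By continuity and \eqref{main}, $\chi$ is bounded on $[\eta,\infty)$.
Since \eqref{main} is strict, we can therefore fix
$p\in(\frac n2,\frac q2]$ and $\delta>0$ such that
\begin{equation}\label{choice}
  (s-\eta+\delta)|\chi(s)|\le\frac1{\sqrt p}\qquad\mbox{for all }s\ge\eta.
\end{equation}
Note that $p>1$ and $v_0\in W^{1,2p}(\Omega)$.
We write $u(t)$ for $u(\cdot,t)$. The letter $C$ denotes constants that may
depend on $\Omega$, $\chi$, the initial data and the fixed parameters, but not on
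$t$ or $T$.

We begin with the lower bound for $v$.

\begin{lem}\label{lower}
Every nonnegative classical solution of \eqref{cp} on $[0,T)$ satisfies
\begin{equation}\label{mass}
  \int_\Omega u(t)=m\quad\mbox{and}\quad v(t)\ge\eta\ \mbox{ in }\ol\Omega
  \qquad\mbox{for all }t\in[0,T).
\end{equation}
\end{lem}

\begin{proof}
Integrating the first equation gives the identity. The second equation gives
\begin{equation}\label{duhamel}
  v(t)=S(t)v_0+\int_0^tS(\sigma)u(t-\sigma)\,d\sigma,
\end{equation}
where both terms are nonnegative. Let $\tau>0$.
If $t\le2\tau$, the first term is at least $e^{-2\tau}\min v_0$.
If $t>2\tau$, then for $\sigma\in[\tau,2\tau]$ we have
\[
  S(\sigma)u(t-\sigma)=S(\sigma-\tau)S(\tau)u(t-\sigma)
  \ge e^{-(\sigma-\tau)}c_0(\tau)m,
\]
so the second term is at least $c_0(\tau)m(1-e^{-\tau})$.
As $\tau$ is arbitrary, $v(t)\ge\eta$.
\end{proof}

Next we state local existence.

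\begin{lem}\label{local}
There are $\tmax\in(0,\infty]$ and a unique nonnegative solution
\[
  u,v\in C(\ol\Omega\times[0,\tmax))\cap C^{2,1}(\ol\Omega\times(0,\tmax)),
  \qquad v\in L^\infty_{\rm loc}([0,\tmax);W^{1,2p}(\Omega))
\]
of \eqref{cp} such that either $\tmax=\infty$ or
$\lp{\infty}{u(t)}+\sob{2p}{v(t)}\to\infty$ as $t\nearrow\tmax$.
Moreover, $u>0$ in $\ol\Omega\times(0,\tmax)$.
\end{lem}

\begin{proof}
Since $2p>n$, the first assertion holds for every
$\chi\in C^{1+\lambda}_{\rm loc}(\mathbb R)$ by \cite[Lemma 3.1]{BBTW}
(restated in \cite[Theorem 2.1]{L16}). As in \cite{L16}, we apply it to an
extension of $\chi|_{[\eta,\infty)}$ to $\mathbb R$.
The proof of Lemma \ref{lower} does not depend on $\chi$, so the original and the
modified problem have the same nonnegative solutions.
Positivity of $u$ follows from $m>0$, the strong maximum principle and Hopf's
lemma.
\end{proof}

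Finally, we recall from \cite[Lemma 1.3 (i)--(iii)]{W10} that for $t>0$,
\begin{align}
  \sob{\mu}{S(t)f}&\le C\sob{\mu}{f} &&(2\le\mu<\infty),\label{sg1}\\
  \sob{\mu}{S(t)f}&\le
  Ce^{-t}\big(1+t^{-\frac12-\frac n2(\frac1\theta-\frac1\mu)}\big)\lp{\theta}{f}
  &&(1\le\theta\le\mu\le\infty).\label{sg2}
\end{align}
The dual of \eqref{sg2} from $L^1$ to $W^{1,\theta/(\theta-1)}$ shows that for
$1<\theta<\infty$ and $F\in C^1(\ol\Omega;\Rn)$ with $F\cdot\nu=0$ on $\pa\Omega$,
\begin{equation}\label{sg3}
  \lp{\infty}{S(t)\nabla\cdot F}\le
  Ce^{-t}\big(1+t^{-\frac12-\frac n{2\theta}}\big)\lp{\theta}{F}.
\end{equation}

\begin{lem}\label{linear}
Let $n<\theta<\infty$. Every classical solution of \eqref{cp} on $[0,T)$
satisfies, for $t\in(0,T)$,
\begin{align}
  \sob{2p}{v(t)}&\le C+C\sup_{0<s<t}\lp{p}{u(s)},\label{vest}\\
  \lp{\infty}{u(t)}&\le C+C\sup_{0<s<t}
  \big(\lp{\theta}{u(s)}+\lp{\theta}{(u\chi(v)\nabla v)(s)}\big).\label{uest}
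\end{align}
\end{lem}

\begin{proof}
For \eqref{vest}, apply \eqref{sg1} and \eqref{sg2} to \eqref{duhamel}.
For \eqref{uest}, apply \eqref{sg2}, \eqref{sg3} and
$\lp{\infty}{S(t)u_0}\le\lp{\infty}{u_0}$ to
\[
  u(t)=S(t)u_0+\int_0^tS(\sigma)
  \big[u-\nabla\cdot(u\chi(v)\nabla v)\big](t-\sigma)\,d\sigma.
\]
The resulting functions of $\sigma$ are integrable on $(0,\infty)$, because
$\frac12+\frac n{4p}<1$ and $\frac12+\frac n{2\theta}<1$.
\end{proof}

\section{One energy estimate for all sensitivities}

Let $(u,v)$ be the solution from Lemma \ref{local}, and set
\[
  r:=\frac{p-1}2>0,\qquad w:=v-\eta+\delta\ge\delta,\qquad
  z:=u^pw^{-r},\qquad y(t):=\int_\Omega z(t).
\]
Then $y\in C([0,\tmax))\cap C^1((0,\tmax))$.
We first show that the gradient terms in $y'$ can be discarded.

\begin{lem}\label{energy}
On $(0,\tmax)$ we have
\[
  y'\le r\int_\Omega z\,\frac{v-u}{w}.
\]
\end{lem}

\begin{proof}
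Put $A:=\nabla u/u$, $B:=\nabla w/w$ and $h:=w\chi(v)$.
Then $ph^2\le1$ by \eqref{choice}, and \eqref{cp} becomes
\[
  u_t=\nabla\cdot\big(u(A-hB)\big),\qquad w_t=\nabla\cdot(wB)+u-v,
\]
with $A\cdot\nu=B\cdot\nu=0$ on $\pa\Omega$. Since $p-1=2r$, we have
\[
  z_t=p\frac zu\,u_t-r\frac zw\,w_t,\qquad
  \nabla\frac zu=r\frac zu(2A-B),\qquad
  \nabla\frac zw=\frac zw\Big(pA-\frac{p+1}2B\Big).
\]
Integrating by parts, we obtain
\[
  y'=-r\int_\Omega zQ+r\int_\Omega z\,\frac{v-u}w,
\]
where
\begin{align*}
  Q&=p(2A-B)\cdot(A-hB)-\Big(pA-\frac{p+1}2B\Big)\cdot B\\
   &=2p|A|^2-2p(1+h)A\cdot B+\Big(ph+\frac{p+1}2\Big)|B|^2\\
   &=\frac p2\,\big|2A-(1+h)B\big|^2+\frac{1-ph^2}2\,|B|^2\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

The next lemma replaces both the Gagliardo--Nirenberg argument and the iteration.

\begin{lem}\label{key}
With $L:=1+\frac\eta\delta+\frac1r$ we have
\[
  y'(t)+y(t)\le rL^pm\,\lp{\infty}{w(t)}^r\qquad\mbox{for all }t\in(0,\tmax).
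\]
\end{lem}

\begin{proof}
Since $v/w\le1+\eta/\delta$, Lemma \ref{energy} gives
\[
  y'+y\le r\int_\Omega z\Big(L-\frac uw\Big).
\]
Where $u>Lw$, the integrand is negative. Where $u\le Lw$, it is at most
\[
  Lz=Lu\cdot u^{2r}w^{-r}\le L^{p}\,uw^r.
\]
The claim now follows from $\int_\Omega u=m$.
\end{proof}

\section{Global existence and boundedness}

\subsection{Boundedness of the signal}

\begin{lem}\label{signal}
There is $C>0$ such that
\[
  \lp{p}{u(t)}+\lp{\infty}{v(t)}+\sob{2p}{v(t)}\le C
  \qquad\mbox{for all }t\in[0,\tmax).
\]
\end{lem}

\begin{proof}
Let $0<T<\tmax$ and $W:=\max_{\ol\Omega\times[0,T]}w\in[\delta,\infty)$.
For $t\le T$, Lemma \ref{key} gives $y(t)\le y(0)+rL^pmW^r\le CW^r$, and hence
\begin{equation}\label{Lp}
  \int_\Omega u(t)^p\le W^ry(t)\le CW^{p-1}.
\end{equation}
By the embedding $W^{1,2p}(\Omega)\hookrightarrow L^\infty(\Omega)$ and
\eqref{vest},
\begin{equation}\label{W}
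  W\le\delta+C\sup_{0\le t\le T}\sob{2p}{v(t)}\le C\big(1+W^{1-\frac1p}\big).
\end{equation}
Thus $W$ is bounded independently of $T$, and the remaining bounds follow from
\eqref{Lp} and \eqref{W}.
\end{proof}

\subsection{Proof of Theorem \ref{mainth}}

Fix $\theta\in(n,2p)$ and define $\mu\in(\theta,\infty)$ by
$\frac1\theta=\frac1\mu+\frac1{2p}$.
Let $0<T<\tmax$ and $M:=\max_{\ol\Omega\times[0,T]}u$.
Since $\chi$ is bounded on $[\eta,\infty)$, H\"older's inequality,
Lemma \ref{signal} and \eqref{mass} give
\[
  \lp{\theta}{u}+\lp{\theta}{u\chi(v)\nabla v}
  \le C\lp{\mu}{u}\big(1+\lp{2p}{\nabla v}\big)
  \le Cm^{\frac1\mu}M^{1-\frac1\mu}\quad\mbox{on }(0,T].
\]
So \eqref{uest} yields $M\le C(1+M^{1-1/\mu})$, and $M$ is bounded independently
of $T$. By Lemmas \ref{signal} and \ref{local}, $\tmax=\infty$ and the solution
is bounded.

By \eqref{vest}, every solution in the class of Theorem \ref{mainth} satisfies
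$v\in L^\infty_{\rm loc}([0,\infty);W^{1,2p}(\Omega))$.
Uniqueness therefore follows from Lemma \ref{local}. \qed

\begin{remark}\label{sign}
Uniqueness was stated among nonnegative solutions, as in \cite[Lemma 2.2]{MY}.
This is no restriction. For any classical solution, $\chi(v)\nabla v$ is bounded
in $L^{2p}(\Omega)$ on each finite interval $(0,T)$ by \eqref{vest}.
The embedding $W^{1,2}(\Omega)\hookrightarrow L^{2p/(p-1)}(\Omega)$ is compact, so
by Ehrling's lemma $u_-:=\max\{-u,0\}$ satisfies
\[
  \frac12\frac d{dt}\int_\Omega u_-^2+\int_\Omega|\nabla u_-|^2
  \le C_T\lp{\frac{2p}{p-1}}{u_-}\lp{2}{\nabla u_-}
  \le\int_\Omega|\nabla u_-|^2+C_T'\int_\Omega u_-^2
\]
on $(0,T)$. Gronwall's inequality gives $u\ge0$, and then $v\ge0$ by
\eqref{duhamel}.
\end{remark}

\end{document}
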